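\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\dalt}{dalt}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Turaev genus, slice genus, and two-strand torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Turaev genus of a knot from below by the slice genera of its connected sums with two-strand torus knots. This extends the Dasbach--Lowrance inequalities to all additive slice genus bounds that are sharp on these torus knots. We also show that, up to mutation, the dealternating number is at most six times the Turaev genus.
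\end{abstract}

\maketitle

\section{Introduction}

On alternating knots, many concordance invariants reduce to the signature. For the Ozsv\'ath--Szab\'o invariant $\tau$, the Rasmussen invariant $s$, and the invariant $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, an alternating knot $K$ satisfies
$$\tau(K)=\frac{s(K)}{2}=-\frac{\Upsilon_K(t)}{t}=-\frac{\sigma(K)}{2}\qquad(0<t\leq 1).$$
Here the positive trefoil has signature $-2$.

The Turaev genus $g_T(K)$ vanishes exactly when $K$ is alternating. Dasbach and Lowrance \cite{DL} proved that for every knot, any two of $\tau$, $s/2$ and $-\sigma/2$ differ by at most $g_T(K)$. For a diagram $D$, let $s_A(D)$ and $s_B(D)$ count the circles of the all $A$ and all $B$ states, let $n_\pm(D)$ count the positive and negative crossings, and put
$$\dmin(D)=\frac{s_B(D)-n_-(D)-1}{2},\qquad \dmax(D)=\frac{1+n_+(D)-s_A(D)}{2}.$$
They showed, by a separate argument for each of the three invariants $\nu$, that
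\begin{equation}\label{eq:DL}
\dmin(D)\leq \nu(K)\leq \dmax(D).
\end{equation}
The length of this interval is the genus of the Turaev surface of $D$.

Jung, Kang and Kim \cite{JKK} extended \eqref{eq:DL} to link invariants that satisfy a band move inequality and are already known to satisfy \eqref{eq:DL} on all non-split positive and negative links. They verified these conditions for slice-torus link invariants, which include the $\mathfrak{sl}_r$ analogues of $s$.

We show that the hypothesis on positive and negative links is needed only for two-strand torus knots, and that all of these inequalities come from one inequality for the smooth slice genus $g_4$. For $k\geq0$, let $T_k$ be the torus knot $T(2,2k+1)$ and let $T_{-k}$ be its mirror image. The integer
$$g_4(K\cs T_k)+g_4(K\cs T_{-k})-2k$$
is independent of $k$ once $k$ is large. We denote its eventual value by $\theta(K)$.

Let $d(K,J)=g_4(K\cs -J)$ be the cobordism distance. Call a real-valued knot invariant $\nu$ \emph{Lipschitz} if $|\nu(K)-\nu(J)|\leq d(K,J)$ for all knots $K$ and $J$. Call it \emph{admissible} if moreover $\nu(T_k)=k$ for all $k\in\mathbb Z$. Additivity is not assumed.

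\begin{theorem}\label{thm:main}
Let $K$ be a knot. For any two admissible invariants $\nu$ and $\nu'$,
$$|\nu(K)-\nu'(K)|\leq\theta(K)\leq g_T(K).$$
There is a pair of admissible invariants for which the first inequality is an equality for every $K$.
\end{theorem}

The invariant $-\sigma/2$ and all slice-torus invariants are admissible. So are $-\Upsilon_K(t)/t$ and half of Ballinger's invariant \cite{Ballinger}, neither of which is among the examples of \cite{JKK}. Furthermore, any lower bound for $g_4$, admissible or not, gives a lower bound for $\theta$ and hence for $g_T$. Among Lipschitz invariants, the hypothesis of Theorem \ref{thm:main} cannot be weakened.

\begin{theorem}\label{thm:equiv}
For a Lipschitz invariant $\nu$, the following are equivalent.
\begin{enumerate}
\item $\nu$ is admissible.
\item Inequality \eqref{eq:DL} holds for every diagram $D$ of every knot $K$.
\item $|\nu(K)+\sigma(K)/2|\leq g_T(K)$ for every knot $K$.
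\item $\nu(K)=-\sigma(K)/2$ for every alternating knot $K$.
\end{enumerate}
\end{theorem}

Both theorems follow from an explicit sequence of band moves, and their proofs use no knot homology. The closest geometric result is due to Feller, Lewark and Lobb \cite{FLL1}, who showed that every alternating knot is \emph{squeezed}: it is a slice of a genus-minimizing cobordism between a positive and a negative torus knot. Their torus knots may have large braid index. Theorem \ref{thm:main} says that two strands suffice, and that an arbitrary knot is a slice of a cobordism from $T_k$ to $T_{-k}$ whose genus exceeds the minimum by at most $g_T(K)$.

Dasbach and Lowrance asked how $g_T(K)$ compares with the alternation number $\alt(K)$, the Gordian distance from $K$ to the alternating knots; see also \cite{Low}. The inequality $\alt(K)\leq g_T(K)$ would imply Theorem \ref{thm:main}, given that $\theta\leq\alt$ (Corollary \ref{cor:alt}). We neither prove nor disprove it, but we obtain it up to mutation and a constant factor. Let $\dalt(K)$ be the least number of crossing changes that make some diagram of $K$ alternating. Clearly $\alt(K)\leq\dalt(K)$, and Abe and Kishimoto \cite{AK} showed that $g_T(K)\leq\dalt(K)$.

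\begin{theorem}\label{thm:dalt}
Let $K$ be a non-alternating knot. Some knot $K'$ obtained from $K$ by a finite sequence of mutations satisfies
$$\alt(K')\leq\dalt(K')\leq 6g_T(K)-5.$$
If $K$ is prime and has no essential Conway sphere, then one may take $K'=K$.
\end{theorem}

The case $g_T(K)=1$ is due to Armond and Lowrance \cite{AL}. We do not know whether the mutations are necessary, and we do not claim that the factor $6$ is optimal.

Section \ref{sec:cob} introduces the largest and smallest admissible invariants. Section \ref{sec:pos} constructs band moves on positive diagrams, and Section \ref{sec:turaev} passes to arbitrary diagrams and proves Theorems \ref{thm:main} and \ref{thm:equiv}. Theorem \ref{thm:dalt} is proved in Section \ref{sec:dalt}. In Section \ref{sec:ex}, we determine the Turaev genus of a family of connected sums for which the earlier bounds are not sharp.

\section{Cobordisms and concordance invariants}\label{sec:cob}

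\subsection{Band moves}

Links are oriented, and cobordisms are smooth and oriented. We write $-K$ for the reversed mirror image of $K$. The link $T(2,N)$ is the closed $2$-braid with $N$ half twists. When it has two components an isotopy exchanges them, so $T(2,a)\cs T(2,b)$ is well defined.

A \emph{band move} is a band surgery that respects orientations. The inverse of a band move is a band move, and so is the oriented smoothing of a crossing. In particular, one band move relates $T(2,N)$ to $T(2,N+1)$. If $m$ band moves lead from a knot $K$ to a knot $J$, then they trace out a connected cobordism of genus $m/2$, so that $d(K,J)\leq m/2$.

The following observation is standard; compare \cite{Truol}.

\begin{lemma}\label{lem:twist}
Suppose $L'$ is obtained from $L$ by inserting $a\geq1$ positive half twists into two parallel, equally oriented strands. Then one band move changes $L'$ into a connected sum of $L$ and $T(2,a)$. In particular, one band move relates $T(2,a+b)$ to $T(2,a)\cs T(2,b)$.
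\end{lemma}

\begin{proof}
Draw the strands vertically. Attach a flat band to the right-hand strand just below and just above the twists, running past the twists on their right. After the surgery, the right-hand strand bypasses the twists. The twists are closed up on their right side and form a summand $T(2,a)$ on the left-hand strand.
\end{proof}

\subsection{Admissible invariants}

A concordance homomorphism $\nu$ with $|\nu|\leq g_4$ is Lipschitz, and it is admissible if $\nu(T_k)=k$ for $k>0$. This applies to $-\sigma/2$ \cite{Murasugi}, and to $-\Upsilon_K(t)/t$ for $0<t\leq1$ \cite[Theorems 1.11 and 1.14]{OSS}. It also applies to the \emph{slice-torus invariants} \cite{Liv,Lewark}, which are the homomorphisms with $|\nu|\leq g_4$ that equal $g_4$ on all positive torus knots.

Two band moves relate $T_k$ to $T_{k+1}$. Together with the signature bound, this gives $d(T_j,T_k)=|j-k|$. Define
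$$\beta^+(K)=\lim_{k\to\infty}\big(d(K,T_{-k})-k\big),\qquad \beta^-(K)=\lim_{k\to\infty}\big(k-d(K,T_k)\big).$$
These are the Busemann functions of the geodesic $(T_k)$. The definition is modelled on the description of the values of slice-torus invariants in \cite{FLL2}.

\begin{proposition}\label{prop:beta}
Both sequences above are monotone and eventually constant. The invariants $\beta^\pm$ are admissible, $\theta=\beta^+-\beta^-$, and every admissible $\nu$ satisfies $\beta^-\leq\nu\leq\beta^+$.
\end{proposition}

\begin{proof}
Since $d(T_k,T_{k+1})=1$, the first sequence is non-increasing and the second is non-decreasing. If $\nu$ is admissible, then
$$k-d(K,T_k)\leq\nu(K)\leq d(K,T_{-k})-k.$$
Taking $\nu=-\sigma/2$ shows that these integer sequences are bounded, and hence eventually constant. The same inequalities give $\beta^-\leq\nu\leq\beta^+$. Every term of either sequence is a Lipschitz function of $K$, so the limits are Lipschitz, and $d(T_j,T_k)=|j-k|$ gives $\beta^\pm(T_j)=j$. Finally, $d(K,T_{\mp k})=g_4(K\cs T_{\pm k})$, so $\theta=\beta^+-\beta^-$.
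\end{proof}

The second part of the next proposition adapts an argument of Livingston \cite{Liv}.

\begin{proposition}\label{prop:theta}
The concordance invariant $\theta$ has the following properties.
\begin{enumerate}
\item If $\theta(J)=0$, then $\beta^\pm(K\cs J)=\beta^\pm(K)+\beta^\pm(J)$, and so $\theta(K\cs J)=\theta(K)$.
\item A crossing change alters $\theta$ by at most one.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j,k\geq0$, Lemma \ref{lem:twist} and one further band move give $d(T_j\cs T_k,T_{j+k+1})\leq1$. Taking mirror images, we obtain
$$d(K\cs J,T_{-j-k-1})\leq d(K,T_{-j})+d(J,T_{-k})+1.$$
Therefore $\beta^+$ is subadditive. Also $\beta^+(-J)=-\beta^-(J)$. If $\theta(J)=0$, then
$$\beta^+(K)\leq\beta^+(K\cs J)+\beta^+(-J)=\beta^+(K\cs J)-\beta^+(J)\leq\beta^+(K).$$
This proves (1) for $\beta^+$, and the statement for $\beta^-$ follows by mirroring.

Suppose that changing a positive crossing of $K_+$ yields $K_-$. Then $K_+$ is obtained from $K_-$ by inserting two positive half twists. Two band moves therefore lead from $K_+$ through $K_-\cs T(2,2)$ to $K_-\cs T_1$. Since $\theta(T_1)=0$, part (1) gives
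$$\beta^\pm(K_-)+1=\beta^\pm(K_-\cs T_1)\leq\beta^\pm(K_+)+1.$$
As $d(K_+,K_-)\leq1$, both differences $\beta^\pm(K_+)-\beta^\pm(K_-)$ lie in $\{0,1\}$. This proves (2).
\end{proof}

\section{Positive diagrams}\label{sec:pos}

Diagrams lie in $S^2$, and $c(D)$ denotes the number of crossings of $D$. The $A$-smoothing is the oriented smoothing at a positive crossing, and the $B$-smoothing is the oriented smoothing at a negative crossing.

\subsection{The all $B$ state}

Let $D$ be a connected diagram with $c(D)\geq1$, all of whose crossings are positive. In the all $B$ state, record each crossing by a short segment, its \emph{trace}, joining the two arcs of the smoothing. Call the endpoints of the traces \emph{corners}. The corners divide the state circles into arcs, which we identify with the oriented edges of $D$.

At a positive crossing, the $B$-smoothing joins the two incoming edges to each other and the two outgoing edges to each other. So one corner of each trace is a \emph{sink} and the other is a \emph{source}. Sinks and sources alternate along each circle. Since $D$ is connected, every circle has a positive even number of corners. There are $2c(D)$ corners in all, so $s_B(D)\leq c(D)$, with equality exactly when every circle has two corners.

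\begin{lemma}\label{lem:corners}
Every circle $C$ of the all $B$ state has two consecutive corners whose traces leave $C$ on the same side.
\end{lemma}

\begin{proof}
Suppose not. Then the sides alternate along $C$, as do the sinks and sources. Hence $C$ bounds an open disk $U$ such that the corners of $C$ whose traces enter $U$ are all sinks, and there is at least one of them.

Consider the corners of all traces lying in $U$. Half of them are sinks, because each trace has one corner of each kind. They consist of the corners of the circles inside $U$, half of which are sinks, together with the sinks on $C$ just described. This is a contradiction.
\end{proof}

\subsection{Splitting the state circles}

We now split the circles by flat bands until each has two corners. Kim \cite{Kim} used flat surgeries of a similar kind, along what he calls cutting arcs, to lower the genus of a Turaev surface. Here the bands respect orientations, and the process continues even after the diagram has become alternating.

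\begin{proposition}\label{prop:pos}
Let $D$ be a connected positive diagram of a link $L$, with $c=c(D)\geq1$. Then $c-s_B(D)$ band moves change $L$ into $T(2,c)$.
\end{proposition}

\begin{proof}
We use induction on $c$, and for fixed $c$ on $c-s_B(D)$.

Suppose $s_B(D)=c$. Every circle has two corners, so the circles and traces form one closed chain. By Lemma \ref{lem:corners} and the connectedness of $D$, each circle bounds a disk whose interior misses all circles and traces. Thus $D$ is a closed chain of $c$ bigons. Both edges of each bigon run from its source to its sink, so $D$ is a positive closed $2$-braid and $L=T(2,c)$.

Suppose $s_B(D)<c$. Then some circle $C$ has at least four corners. Choose consecutive corners $x$ and $y$ of $C$ as in Lemma \ref{lem:corners}. Let $e_2$ be the edge between them, and let $e_1$ and $e_3$ be the edges preceding and following it. The edges $e_1$ and $e_3$ are distinct and point in the same direction along $C$.

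Join their midpoints by an arc that runs close to $C$ past $x$, $e_2$ and $y$, on the side opposite to the traces at $x$ and $y$. This arc lies in a face of $D$. Because $e_1$ and $e_3$ point in the same direction along $C$, flat surgery along the arc is a band move. It produces a positive diagram $D'$ with the same crossings. The circle $C$ splits into one circle carrying $x$ and $y$ and one carrying the remaining corners, so $s_B(D')=s_B(D)+1$.

If $D'$ is connected, then the inductive hypothesis supplies the remaining $c-s_B(D)-1$ moves.

Otherwise $D'$ is the disjoint union of connected positive diagrams $D_1$ and $D_2$, each containing one of the two new circles. Their crossing numbers $c_1$ and $c_2$ are positive and sum to $c$, and $L$ is a connected sum of the links $L_1$ and $L_2$ that they represent. In this case we do not perform the surgery. By induction, $c_i-s_B(D_i)$ band moves change $L_i$ into $T(2,c_i)$. These moves can be made away from the point where the sum is taken, and so they change $L$ into $T(2,c_1)\cs T(2,c_2)$. One more move gives $T(2,c)$, by Lemma \ref{lem:twist}. The total number of moves is
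$$c_1-s_B(D_1)+c_2-s_B(D_2)+1=c-s_B(D')+1=c-s_B(D).\qedhere$$
\end{proof}

\section{The Turaev surface}\label{sec:turaev}

The Turaev surface $\Sigma_D$ of a knot diagram $D$ is the cobordism between the all $A$ and all $B$ states with one saddle for each crossing, capped off with disks \cite{Turaev,DFKLS}. Its genus is
\begin{equation}\label{eq:genus}
g(\Sigma_D)=\frac{2+c(D)-s_A(D)-s_B(D)}{2}=\dmax(D)-\dmin(D),
\end{equation}
and $g_T(K)$ is the least value of $g(\Sigma_D)$ over the diagrams of $K$.

The next proof reduces to positive diagrams by smoothing negative crossings, as in \cite{JKK}.

\begin{theorem}\label{thm:bands}
Let $D$ be a connected diagram of a link $L$, and let $N\geq\max\{1,n_+(D)\}$. Then $N+n_-(D)-s_B(D)$ band moves change $L$ into $T(2,N)$.
\end{theorem}

\begin{proof}
We use induction on $n_-(D)$. If $D$ has no crossings, then $L=T(2,1)$ and $s_B(D)=1$, and $N-1$ moves lead to $T(2,N)$. If $D$ is positive with $c\geq1$ crossings, apply Proposition \ref{prop:pos} and then add $N-c$ half twists.

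Now suppose $D$ has a negative crossing, and let $D'$ be its $B$-smoothing at that crossing. This is a band move. It lowers $n_-$ by one and preserves $n_+$ and $s_B$. If $D'$ is connected, the claim follows by induction.

Otherwise $D'=D_1\sqcup D_2$, the crossing is nugatory, and $L$ is a connected sum of the links represented by $D_1$ and $D_2$. So $L$ has a connected diagram $D''$ that is a connected sum of $D_1$ and $D_2$. It satisfies
$$n_+(D'')=n_+(D),\qquad n_-(D'')=n_-(D)-1,\qquad s_B(D'')=s_B(D)-1.$$
The inductive hypothesis for $D''$ gives the required number of moves.
\end{proof}

\begin{corollary}\label{cor:dist}
Let $D$ be a diagram of a knot $K$, and let $k\geq0$ satisfy $2k+1\geq c(D)$. Then
$$d(K,T_k)\leq k-\dmin(D)\quad\text{and}\quad d(K,T_{-k})\leq k+\dmax(D).$$
Consequently $\dmin(D)\leq\beta^-(K)\leq\beta^+(K)\leq\dmax(D)$.
\end{corollary}

\begin{proof}
For $N=2k+1$, the number of moves in Theorem \ref{thm:bands} is $2k-2\dmin(D)$. This gives the first inequality. The second is the first applied to the mirror image $\overline D$, since $\dmin(\overline D)=-\dmax(D)$. Now let $k\to\infty$ and use Proposition \ref{prop:beta}.
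\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:beta}, we have $|\nu-\nu'|\leq\beta^+-\beta^-=\theta$, with equality for the admissible pair $\beta^+,\beta^-$. Corollary \ref{cor:dist} and Equation \eqref{eq:genus} give $\theta(K)\leq g(\Sigma_D)$ for every diagram $D$ of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Proposition \ref{prop:beta} and Corollary \ref{cor:dist} show that (1) implies (2). In particular $-\sigma/2$ satisfies \eqref{eq:DL}, so (2) implies (3) by Equation \eqref{eq:genus}. Alternating knots have Turaev genus zero, so (3) implies (4). Finally, $T_k$ is alternating with signature $-2k$, so (4) implies (1).
\end{proof}

The cobordisms of Corollary \ref{cor:dist} consist of band moves alone. Hence \eqref{eq:DL} holds even for invariants that are not concordance invariants, provided that $\nu(T_k)=k$ for all $k$ and that $m$ band moves between knots change $\nu$ by at most $m/2$. After rescaling, this includes every invariant considered in \cite{JKK}.

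We record two further consequences. The first contains the lower bounds for the alternation number given by differences of $\tau$, $s$, $\sigma$ and $\Upsilon$ in \cite{Abe,FPZ}.

\begin{corollary}\label{cor:alt}
Suppose $K'$ is obtained from $K$ by concordances, connected sums with alternating knots, and $m$ crossing changes. Then $\theta(K)\leq g_T(K')+m$. In particular, $\theta(K)\leq\alt(K)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $\theta$ vanishes on alternating knots. Proposition \ref{prop:theta} then gives $\theta(K)\leq\theta(K')+m\leq g_T(K')+m$.
\end{proof}

\begin{corollary}
Let $D$ be a diagram of a knot $K$, and suppose $2|k|+1\geq c(D)$. Then
$$0\leq g_4(K\cs T_k)-\frac{|\sigma(K\cs T_k)|}{2}\leq g(\Sigma_D).$$
In particular, if $D$ is alternating, then the signature determines the slice genus of $K\cs T_k$.
\end{corollary}

\begin{proof}
The left inequality is the signature bound. For the right one, we may assume $k\geq0$ by mirroring. Corollary \ref{cor:dist}, Equation \eqref{eq:genus}, and \eqref{eq:DL} for $-\sigma/2$ give
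$$g_4(K\cs T_k)\leq k+\dmin(D)+g(\Sigma_D)\leq k-\frac{\sigma(K)}2+g(\Sigma_D).$$
Since $k-\sigma(K)/2=-\sigma(K\cs T_k)/2$, the result follows.
\end{proof}

\section{The dealternating number}\label{sec:dalt}

In this section, knots are unoriented. Color the faces of a knot diagram $D$ in checkerboard fashion. The Tait graph $G$ has a vertex for each black face and an edge for each crossing, and its planar dual $G^*$ is the Tait graph of the white faces. A crossing has \emph{type $A$} or \emph{type $B$} according to which smoothing separates its black corners. We give its edges in $G$ and $G^*$ the same type.

The type of a crossing switches if the crossing is changed, or if the colors near it are reversed. An edge of $D$ is non-alternating exactly when its two ends have different types. Call a face of $D$, or the corresponding vertex of $G$ or $G^*$, \emph{mixed} if it meets crossings of both types.

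We first bound the dealternating number by the number of mixed faces, and then use mutations to bound that number by the genus. The plan follows the genus one argument of Armond and Lowrance \cite{AL}.

\subsection{Mixed faces}

The graph $\Gamma$ in the next proof is the non-alternating spine of Bae and Morton \cite{BM}. Pulling a strand around a tangle is a familiar device in the study of almost alternating links.

\begin{lemma}\label{lem:reroute}
If $K$ has a non-alternating diagram $D$ with $F$ mixed faces, then $\dalt(K)\leq F/2-1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the plane graph with a vertex in each mixed face and an edge dual to each of the $E$ non-alternating edges of $D$. The crossings in one component of $S^2\setminus\Gamma$ are connected to each other by alternating edges, so they have a common type. The components on the two sides of an edge of $\Gamma$ have different types. By Euler's formula there are at least $E-F+2$ components, and so one type occurs for at least $(E-F+2)/2$ of them.

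Let $\gamma_1,\dots,\gamma_m$ be those boundary circles of a thin neighborhood of $\Gamma$ that lie in components of this type. Then $m\geq(E-F+2)/2$. Together these disjoint circles cross each non-alternating edge of $D$ once, and they cross no other edge. Say that $\gamma_i$ meets $D$ in $2p_i>0$ points, so that $\sum p_i=E/2$.

A thin annulus around $\gamma_i$ meets $D$ in $2p_i$ transverse arcs. Replace one of them by its image under a Dehn twist of the annulus. Let the new arc pass either over all of the other $2p_i-1$ arcs or under all of them. Neither choice changes the knot. Do this for every $i$.

Keep the color of a base point outside the annuli. Any other point outside the annuli changes color exactly when an odd number of the $\gamma_i$ separate it from the base point. An edge of $D$ crosses one of the $\gamma_i$ exactly when its ends had different types. Since $D$ is connected, all the original crossings now have the same type, say $A$.

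The $2p_i-1$ new crossings in the $i$th annulus alternate in type along the new arc, because consecutive ones are joined by non-alternating edges. Exchanging over for under switches all their types. We may therefore arrange that exactly $p_i-1$ of them have type $B$. Changing these crossings makes the diagram alternating, and so
$$\dalt(K)\leq\sum_{i=1}^m(p_i-1)=\frac E2-m\leq\frac F2-1.\qedhere$$
\end{proof}

\subsection{Tait graphs and mutation}

Suppose $D$ has at least one crossing. Let $G_A$ be the subgraph of $G$ formed by the edges of type $A$ and their endpoints, and define $G_B$ in the same way. Let $\mathcal I(G)$ be the graph with a node for each component of $G_A$ and for each component of $G_B$, and with an edge for each mixed vertex of $G$, joining the two components that contain it. It is connected because $G$ is. Define $\mathcal I(G^*)$ likewise.

\begin{lemma}\label{lem:betti}
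The graphs $\mathcal I(G)$ and $\mathcal I(G^*)$ both have first Betti number $g(\Sigma_D)$.
\end{lemma}

\begin{proof}
The genus $g(\Sigma_D)$ is the difference between the largest and smallest numbers of type $B$ edges in a spanning tree of $G$ \cite[Corollary 4.2]{DL}. Spanning trees of $G^*$ are the complements of spanning trees of $G$, so the same is true of $G^*$. It suffices to treat $G$.

Write $V(\cdot)$ for the number of vertices, and let $r_A$ and $r_B$ be the numbers of edges in maximal forests of $G_A$ and $G_B$. The largest number above is $r_B$ and the smallest is $V(G)-1-r_A$. If $\mathcal I(G)$ has $n$ nodes and $f$ edges, then
$$r_A+r_B=V(G_A)+V(G_B)-n=V(G)+f-n.$$
Hence $g(\Sigma_D)=r_A+r_B-V(G)+1=f-n+1$.
\end{proof}

Call a graph \emph{$2$-connected} if it is connected and has at least two edges, no loops, and no cut vertices. If $G$ is $2$-connected, then so is $G^*$.

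\begin{lemma}\label{lem:mutate}
Suppose $G$ is $2$-connected and $g=g(\Sigma_D)\geq1$. A sequence of mutations changes $D$ into a diagram with Turaev surface of genus $g$ that has at most $4$ mixed faces if $g=1$, and at most $12g-12$ mixed faces if $g\geq2$.
\end{lemma}

\begin{proof}
Consider all diagrams obtained from $D$ by mutations that have $2$-connected Tait graphs and a Turaev surface of genus $g$. Replace $D$ by one with the fewest mixed faces. Every node of $\mathcal I(G)$ has degree at least two, since the edge at a node of degree one would be a cut vertex of $G$.

We claim that no two nodes of degree two are adjacent, unless $\mathcal I(G)$ is a cycle of length two. Otherwise there are components $X$ of $G_A$ and $Y$ of $G_B$, and distinct vertices $u,v,w$, such that the mixed vertices of $X$ are $u,v$ and those of $Y$ are $v,w$. Let $H=X\cup Y$, and let $R$ be the subgraph formed by the remaining edges. Then $X\cap Y=\{v\}$ and $H\cap R=\{u,w\}$. The edges of $R$ at $u$ have type $B$, and the edges of $R$ at $w$ have type $A$.

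Since $G$ has no cut vertex, the graphs $X-u$, $Y-w$, $R-u$ and $R-w$ are connected. So $R$ is connected, and $H$ with the points $u$ and $w$ removed lies in a single face of $R$. Each of $u$ and $w$ occurs once on the boundary walk of that face. Pushing the two halves of this walk into the face gives a simple closed curve that meets $G$ only in $u$ and $w$ and separates $H$ from $R$. This curve meets $D$ in four points.

Rotate the disk containing $H$ by $\pi$ in the projection sphere. This is a mutation. It reattaches $H$ to $R$ with $u$ and $w$ exchanged, and it preserves the types of the edges. Such an operation does not change which sets of edges form cycles or spanning trees. Therefore the Tait graph remains $2$-connected and the genus remains $g$.

After the mutation, all edges at $u$ have type $B$ and all edges at $w$ have type $A$, so these two vertices are no longer mixed. The only other faces of $D$ whose sets of crossings can change are the white faces met by the curve. Those were already mixed, because each has on its boundary a walk in $H$ from $u$ to $w$, and such a walk uses edges of both $X$ and $Y$. So the number of mixed faces has dropped. This contradiction proves the claim.

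If $g=1$, then $\mathcal I(G)$ is a cycle by Lemma \ref{lem:betti}, and by the claim it has two edges. If $g\geq2$, suppress the nodes of degree two. The result has first Betti number $g$ and minimum degree at least three, so it has at most $3g-3$ edges. By the claim, each of these comes from at most two edges of $\mathcal I(G)$. Thus $D$ has at most $2$ mixed black faces if $g=1$, and at most $6g-6$ if $g\geq2$. The same argument applied to $G^*$ bounds the number of mixed white faces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dalt}]
Put $h(g)=\max\{0,6g-5\}$. We show by induction on $c(D)$ that, for every diagram $D$ of a knot $K$, some iterated mutant of $K$ has dealternating number at most $h(g(\Sigma_D))$. If $g(\Sigma_D)=0$, then $K$ is alternating \cite{DFKLS}. So assume $g(\Sigma_D)\geq1$, which forces $c(D)\geq2$.

If $G$ is $2$-connected, Lemmas \ref{lem:mutate} and \ref{lem:reroute} give the bound $1$ when the genus $g$ is $1$, and $6g-7$ when $g\geq2$.

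Otherwise $D$ is a connected sum of two knot diagrams with fewer crossings, whose genera $g_1$ and $g_2$ add up to $g(\Sigma_D)$. Mutations of a summand can be carried out in the sum. The dealternating number is subadditive, since two alternating diagrams can be summed so that the result alternates. As $h(g_1)+h(g_2)\leq h(g_1+g_2)$, the induction is complete.

Finally, suppose $K$ is prime and has no essential Conway sphere. Every Conway sphere then compresses in the complement of $K$, so on one side it bounds a rational tangle, possibly with local knots tied in its arcs. Rational tangles are invariant under mutation, so a mutation can only move or reverse connected summands of $K$. Since $K$ is prime, the result is $K$ again.
\end{proof}

Theorem \ref{thm:dalt} reaches invariants that are not differences of admissible ones. Let $\phi$ be any Lipschitz invariant that vanishes on alternating knots, such as the cobordism distance to the alternating knots studied in \cite{FLZ}. Then $|\phi|\leq\alt$. Hence $|\phi(K)|\leq6g_T(K)-5$ for every non-alternating prime knot without essential Conway spheres, and for every non-alternating knot if $\phi$ is invariant under mutation.

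\section{Example: sums of $3$-braid knots and pretzel knots}\label{sec:ex}

Write $\upsilon(K)=\Upsilon_K(1)$, and let $\nu_r$ be the $\mathfrak{sl}_r$ concordance invariant, normalized to be a slice-torus invariant \cite{Lewark}. The invariants $-\upsilon$ and $\nu_r$ are admissible homomorphisms. We use the following known computations.
\begin{enumerate}
\item If $K$ is the closure of a positive $3$-braid and has Seifert genus $g(K)$, then $g_T(K)=g(K)+\upsilon(K)$, by Tru\"ol \cite{Truol}. Every slice-torus invariant takes the value $g(K)$ on $K$ \cite{Liv,Lewark}.
\item Let $P$ be the pretzel knot $P(5,-3,2)$, with the chirality for which $\sigma(P)=-2$. It is quasi-alternating and has Turaev genus one, and $\nu_r(P)\in\{0,\frac1{r-1}\}$ by Lewark \cite{Lewark}; see also \cite{JKK}. As $P$ is quasi-alternating, $\upsilon(P)=-1$ \cite[Theorem 1.14]{OSS}.
\end{enumerate}

\begin{proposition}
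Let $K$ be the connected sum of positive $3$-braid knots $K_1,\dots,K_a$ and $b$ copies of $-P$. Then
$$\theta(K)=g_T(K)=b+\sum_{i=1}^a g_T(K_i),$$
and no knot concordant to $K$ has smaller Turaev genus.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} and the computations above,
$$\theta(K)\geq\nu_r(K)+\upsilon(K)\geq\sum_{i=1}^a g_T(K_i)+b\Big(1-\frac1{r-1}\Big).$$
Let $r\to\infty$. The reverse inequality follows from $\theta\leq g_T$ and the subadditivity of $g_T$. The last statement holds because $\theta$ is a concordance invariant.
\end{proof}

For $K=T(3,6k+4)$ or $T(3,6k+5)$ we obtain $\theta(K)=g_T(K)=2k+1$, where the bounds of \cite{DL} give $2k$.

Now let every $K_i$ be $T(3,4)$, so that $g_T(K)=a+b$. On $T(3,4)$, the invariant $-\sigma/2$ and all slice-torus invariants equal $3$. Hence any difference of these invariants, as used in \cite{JKK}, is at most $b$ on $K$. The three bounds of \cite{DL} vanish on $K$, since $P$ is quasi-alternating. The bounds from the widths of reduced Khovanov homology and knot Floer homology over a field \cite{CKS,Low2} are additive and vanish on $P$, so they give at most $a$. Thus each of these bounds is at most $\max\{a,b\}$, while $\theta(K)=a+b$.

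\end{document}
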